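\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,mdframed,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bs}{\boldsymbol}
\newcommand{\GF}{\Box\Diamond}

\begin{document}
\title{The Decidability Frontier of\\ Probabilistic Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Decidability Frontier of Probabilistic Hyperproperties}
\institute{}
\maketitle

\begin{abstract}
Relational properties of Markov decision processes compare the probabilities
of events that each concern a single run. Probabilistic hyperlogics also
measure events that concern several runs, as in: \emph{Can one run be scheduled
to reach its target before another, with probability above one half?} We
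determine exactly which $\omega$-regular relations between runs, of any arity,
can be added to relational properties without losing decidability over general
schedulers. They are the Boolean combinations of single-run properties. Every
other relation causes undecidability. For Boolean combinations of safety
relations, one probability operator and any fixed threshold strictly between
$0$ and $1$ already do so. Approximation reaches further: we give an algorithm
for all relations that compare finitely many time points of the runs, and prove
that no other $\omega$-regular observational equivalence admits one.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) combines random transitions with choices made
by a \emph{scheduler}. Security policies and multi-agent tasks often constrain
several runs of such a system together. The probabilistic hyperlogics HyperPCTL,
PHL and PHyperLTL express these requirements, but model checking them over
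general schedulers is undecidable~\cite{ABBD,DFT,PMACC}.

Gerlach, Winkler, \'Abrah\'am, Bonakdarpour and Junges isolated a fragment with
practical algorithms~\cite{G25,G26}. Their \emph{relational properties} compare
weighted sums of reachability or B\"uchi probabilities. Several runs may take
part in a comparison, but each measured event concerns only one of them. This
leaves the question of how much more can be verified:
\begin{center}
``Which relations between runs can be placed under a probability operator\\
without losing decidability?''
\end{center}
\emph{We answer this question for all $\omega$-regular relations.} The answer is
that the restriction to single-run events is necessary, up to Boolean
combinations.

\paragraph{Motivating example.}
Two robots move independently, one step per time unit. Each knows its own
history and nothing about the other. Let $a_j$ say that robot $j$ is at its
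destination, and consider the events
\[
 \Diamond a_1\wedge\Diamond a_2,\qquad
 (\neg a_2)\,\mathsf U\,a_1,\qquad
 \Box(a_1\leftrightarrow a_2).
\]
The probability that both robots arrive is a product of two reachability
probabilities. The second event says that robot~1 arrives, and does so no later
than robot~2. A task of this kind is the running example of~\cite{PMACC}. It
compares just two numbers, yet we show that it is undecidable whether its
probability can exceed $\frac12$. Its optimal probability can still be computed
to any precision. The third event is trace equality. Once it is added to
relational properties, approximation is impossible too.

\paragraph{Verifying relations between runs.}
A relation is \emph{recognizable} if it is a Boolean combination of
$\omega$-regular single-run properties. Its probability is then a polynomial in
single-run probabilities, and decidability follows from multi-objective model
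checking. A \emph{timing relation} may in addition compare time points of
different runs, such as the first visit to a target or the last occurrence of an
error. For these relations we prove that the relevant behavior of any schedulers
can be compressed into a computable time horizon, at a small loss. This yields
an approximation algorithm, with no discounting or termination assumption
(Section~\ref{sec:algo}).

\paragraph{Undecidability.}
An undecidability proof for a logic may choose a convenient formula. Here the
relation is given, and only the MDP can be chosen. We show that every
non-recognizable relation contains one of two patterns
(Section~\ref{sec:patterns}). In a \emph{race}, the outcome depends on which runs
stop first. In an \emph{agreement pattern}, it depends on whether runs eventually
make the same choices. Each pattern lets fully informed schedulers simulate a
probabilistic automaton (Section~\ref{sec:hard}). For races, the entire
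simulation takes place in small perturbations of the stopping probabilities.

\begin{table}[t]
\caption{Relational properties extended by a fixed $\omega$-regular relation $L$.}
\label{tab:overview}
\centering\small
\begin{tabular*}{\linewidth}{@{\extracolsep{\fill}}lll}
\toprule
\bf Relation $L$ & \bf Exact verification & \bf Optimal value\\
\midrule
recognizable & decidable [Th.~\ref{th:exact}] & computable [Th.~\ref{th:approx}]\\
timing, not recognizable & undecidable [Th.~\ref{th:exact}] & computable [Th.~\ref{th:approx}]\\
equivalence, not timing & undecidable [Th.~\ref{th:exact}] & not computable [Th.~\ref{th:approx}]\\
any other & undecidable [Th.~\ref{th:exact}] & see Cor.~\ref{cor:closed}\\
\bottomrule
\end{tabular*}
\end{table}

\paragraph{Summary and contributions.}
The main contribution is the decidability dichotomy (Theorem~\ref{th:exact}),
together with its sharpening to a single probability operator
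(Theorem~\ref{th:single}). The second is the approximation algorithm and its
converse (Theorem~\ref{th:approx}), which give a complete trichotomy for
observational equivalences. Table~\ref{tab:overview} collects the results, and
Section~\ref{sec:related} compares them with earlier work.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\ind[\cdot]$ for the truth value of a
statement. Two infinite words are \emph{eventually equal} if they differ in
finitely many positions. A word $uv^\omega$ is \emph{ultimately periodic} (u.p.).

\begin{definition}
A (labelled) \emph{MDP} over a finite alphabet $\Sigma$ consists of a finite set
$S$ of states, a labelling $\lambda\colon S\to\Sigma$, and for each state $s$ a
finite non-empty set of actions $\alpha$, each with a rational distribution
$\mathbf P(s,\alpha,\cdot)$ on $S$. A \emph{scheduler} maps each finite path to a
distribution on the actions of its last state.
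\end{definition}

A scheduler $\sigma$ and a state $s$ induce a measure $\Pr^\sigma_s$ on paths,
and hence on their traces in $\Sigma^\omega$. A finite convex combination of
such measures from the same state is again induced by a scheduler. For tuples
$\bs\sigma=(\sigma_1,\dots,\sigma_k)$ and $\bs s=(s_1,\dots,s_k)$, the product
measure $\Pr^{\bs\sigma}_{\bs s}$ describes $k$ independent runs.

A relation $L\subseteq(\Sigma^\omega)^k$ is \emph{$\omega$-regular} if it is an
$\omega$-regular language over $\Sigma^k$. Thus runs are read in lockstep, as in
HyperPCTL. We use the following standard facts~\cite{PP}. The $\omega$-regular
languages are those definable in monadic second-order logic (MSO), and every
non-empty one contains a u.p.\ word. For each $\omega$-regular $L$ there is a
morphism $h$ from $(\Sigma^k)^+$ onto a finite semigroup $H$ such that membership
of a product $w_0w_1\cdots$ of non-empty words depends only on their images.
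We write
\[
 \acc\bigl(h(w_0)h(w_1)\cdots\bigr)=\ind[w_0w_1\cdots\in L].
\]
This value is unchanged by grouping consecutive factors. By Ramsey's theorem,
every sequence in $H$ can be grouped as $tfff\cdots$ with $f$ idempotent. We
write $H^1$ for $H$ with an identity adjoined.

A \emph{probabilistic automaton} (PA) has a finite state set $Q$, an initial
state, a set of accepting states, and a rational stochastic matrix $P_b$ for each
letter $b$. The following problems are undecidable. They remain so over
$\{0,1\}$, by coding letters as blocks of bits.
\begin{description}
\item[(PA1)] Is there an infinite word on which accepting states are visited
infinitely often with positive probability~\cite{BBG}?
\item[(PA2)] For fixed $\varepsilon\in(0,\frac12)$, and given that one of the two
holds: is some finite word accepted with probability at least $1-\varepsilon$, or
is every finite word accepted with probability at most
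$\varepsilon$~\cite{CL,MHC}?
\end{description}

\section{Problem Statement}

Fix an $\omega$-regular relation $L\subseteq(\Sigma^\omega)^k$. We add one term
for $L$ to a relational B\"uchi property in the sense of~\cite{G26}.

\begin{mdframed}
\textbf{Problem $\Rel(L)$:} Given an MDP over $\Sigma$, states $s_1,\dots,s_k$,
sets $T_1,\dots,T_k\subseteq S$, rationals $c_0,\dots,c_k,c$ and
${\bowtie}\in\{>,\geq\}$, decide whether
\[
 \exists\sigma_1,\dots,\sigma_k.\quad
 c_0\cdot\Pr^{\bs\sigma}_{\bs s}(L)
 +\sum_{j=1}^k c_j\cdot\Pr^{\sigma_j}_{s_j}(\GF T_j)\ \bowtie\ c .
\]
\end{mdframed}
The \emph{value} of an instance is the supremum of the left-hand side. We call
the value \emph{computable} if an algorithm approximates it, for every instance,
within any given rational error $\varepsilon>0$.

\begin{definition}
A \emph{time point} is an MSO-definable function $t\colon\Sigma^\omega\to\N$.
A relation on $(x_1,\dots,x_k)$ is
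\begin{itemize}
\item \emph{recognizable} if it is a Boolean combination of conditions $x_j\in A$
with $A\subseteq\Sigma^\omega$ $\omega$-regular;
\item a \emph{timing relation} if it is a Boolean combination of such conditions
and of comparisons $t(x_i)<t'(x_j)$ between time points;
\item \emph{weak} if it is a Boolean combination of $\omega$-regular safety
(that is, topologically closed) relations.
\end{itemize}
\end{definition}
For example, the position of the first $a$ is a time point, with default value
$0$ if there is none. Every next or until formula over predicates on $\Sigma^k$
defines a weak relation. It is decidable whether a given $\omega$-regular
relation is recognizable~\cite{LS,BG}.

\begin{theorem}[Exact verification]\label{th:exact}
Let $L$ be $\omega$-regular. If $L$ is recognizable, then $\Rel(L)$ is decidable.
Otherwise it is undecidable, for each of $>$ and $\geq$.
\end{theorem}

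\begin{theorem}[One probability operator]\label{th:single}
Let $L$ be weak and not recognizable, and fix a rational $c\in(0,1)$. Deciding
$\exists\bs\sigma.\ \Pr^{\bs\sigma}_{\bs s}(L)>c$ is $\Sigma^0_1$-hard, and
deciding $\exists\bs\sigma.\ \Pr^{\bs\sigma}_{\bs s}(L)\geq c$ is
$\Pi^0_1$-hard.
\end{theorem}

\begin{theorem}[Approximation]\label{th:approx}
\textup{(a)} If $L$ is a timing relation, the value of $\Rel(L)$ is computable.
\textup{(b)} If $L$ is an $\omega$-regular equivalence relation and not a timing
relation, then no algorithm approximates
$\sup_{\bs\sigma}\bigl(\Pr^{\bs\sigma}_{\bs s}(L)+\Pr^{\sigma_1}_{s_1}(\GF T)\bigr)$
within any fixed error below $\frac12$.
\end{theorem}

Our reductions start the runs in distinct states. Since a scheduler can remember
its initial state~\cite[Lemma~1]{G25}, the lower bounds also hold with a single
scheduler quantifier.

\begin{example}[Joint reachability]
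Let $T\subseteq\Sigma^k$. If $\Sigma^k\setminus T$ is a product of subsets of
$\Sigma$, then $\Diamond T$ is recognizable. Otherwise there are letters
$a,b\notin T$ with a coordinatewise mixture in $T$. The words $a^nb^\omega$ avoid
$T$. If $\Diamond T$ were recognizable, two of them would satisfy the same
single-run conditions from its definition. All their coordinatewise mixtures
would then avoid $T$, which is false. So
$\exists\bs\sigma.\ \Pr^{\bs\sigma}_{\bs s}(\Diamond T)>\frac12$ is decidable
exactly when $\Diamond T$ has the form ``some run reaches its own target''.
\end{example}

\section{Verifying Recognizable and Timing Relations}\label{sec:algo}

\subsection{Recognizable Relations}

The decidable half of Theorem~\ref{th:exact} follows from known results, and
holds for a much larger logic.

\begin{proposition}\label{prop:dec}
Model checking is decidable for sentences built from scheduler quantifiers,
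Boolean connectives, and rational polynomial inequalities in terms
$\Pr^{\bs\sigma}_{\bs s}(L)$, where each $L$ is given as a Boolean combination of
$\omega$-regular single-run conditions.
\end{proposition}
\begin{proof}
The single-run conditions generate a partition $A_1,\dots,A_r$ of
$\Sigma^\omega$. By independence, each term is a polynomial in the numbers
$\Pr^\sigma_s(A_i)$. For each $s$, the set of vectors $y$ with
$\exists\sigma\,\forall i.\ \Pr^\sigma_s(A_i)\geq y_i$ is effectively definable in
linear real arithmetic~\cite{EKVY}. Adding $\sum_iy_i=1$ defines exactly the set
of vectors $(\Pr^\sigma_s(A_i))_i$. A scheduler can choose these vectors
independently for different $s$. Hence each scheduler quantifier can be replaced
by a block of real quantifiers, and Tarski's decision procedure for the real
field applies.\qed
\end{proof}

\subsection{Timing Relations}

We prove Theorem~\ref{th:approx}(a). After an affine normalization, the objective
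is $\Ex^{\bs\sigma}[F]$, where $F\in[0,1]$ is a rational-valued function of
finitely many single-run conditions and comparisons. A comparison within one run
is itself a single-run condition, so we may assume that all comparisons involve
two different runs. Let $\mathcal T$ be the set of time points used, and let
$K=k|\mathcal T|$.

We can compute a morphism $g$ from $\Sigma^*$ to a finite monoid $G$ with the
following property. If $x=w_1\cdots w_mz$ and $x'=w_1'\cdots w_m'z$ with
$g(w_i)=g(w'_i)$ for all $i$, then $x$ and $x'$ satisfy the same single-run
conditions of $F$, and $t(x)$ and $t(x')$ lie in corresponding factors for every
$t\in\mathcal T$. It suffices to map a word to its MSO type of sufficiently large
quantifier rank, because these types compose under concatenation.

\subsubsection{Step 1: Shorten one segment.}
Let $D_\ell(s)$ be the set of distributions that schedulers can induce, from $s$,
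on the pair consisting of the state after $\ell$ steps and the $g$-image of the
first $\ell$ labels. This set is compact and convex.

\begin{lemma}\label{lem:short}
Given a rational $\eta>0$, one can compute $N$ such that every $\ell\geq1$ has an
$\ell'\in[N]$ with the following property. For all $s$, every member of
$D_\ell(s)$ is within $\ell_1$-distance $\eta$ of a member of $D_{\ell'}(s)$.
\end{lemma}
\begin{proof}
On the cube $[-1,1]^{S\times G}$ consider the Bellman operator
\[
 (\mathcal Br)(s,a)=\max_\alpha\sum_{s'}\mathbf P(s,\alpha,s')\,
 r\bigl(s',a\cdot g(\lambda(s))\bigr).
\]
Then $(\mathcal B^\ell r)(s,1)$ is the maximum of $\langle r,\cdot\rangle$ on
$D_\ell(s)$. The operator is nonexpansive in the supremum norm. Every orbit of a
supremum-norm nonexpansive self-map of a compact subset of $\mathbb R^d$
converges to a periodic orbit~\cite[Ch.~4]{LN}. So for each rational $r$ there
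are $n,p\geq1$ such that
\[
 \exists v.\quad \mathcal B^pv=v\ \wedge\ \|\mathcal B^nr-v\|_\infty\leq\eta/4 .
\]
This is a sentence of linear real arithmetic, so $n$ and $p$ can be found by
search. Do this for each $r$ in a finite rational $\eta/4$-net of the cube. Let
$n_0$ be the largest $n$ found, and $p_0$ the product of the periods.

Let $\ell,\ell'\geq n_0$ be congruent modulo $p_0$. By nonexpansiveness,
$\|\mathcal B^\ell r-\mathcal B^{\ell'}r\|_\infty$ is at most $\eta/2$ on the net,
and so at most $\eta$ on the cube. By convex separation, $D_\ell(s)$ and
$D_{\ell'}(s)$ have Hausdorff distance at most $\eta$ in the $\ell_1$-norm. Take
$N=n_0+p_0$.\qed
\end{proof}

\subsubsection{Step 2: Shorten all runs together.}
Fix a rational $\delta>0$. Put $m_0=\lceil2K/\delta\rceil+1$ and
$\eta=\delta/(km_0)$, take $N$ from Lemma~\ref{lem:short}, and let
$\Lambda=m_0N$. Let $\mathit{Late}$ be the event that $t(x_j)\geq\Lambda$ for
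some $t\in\mathcal T$ and $j\in[k]$.

\begin{lemma}\label{lem:compress}
For every $\bs\sigma$ there is $\bs\sigma'$ with
$\Pr^{\bs\sigma'}(\mathit{Late})\leq2\delta$ and
$|\Ex^{\bs\sigma'}[F]-\Ex^{\bs\sigma}[F]|\leq(2K+2)\delta$.
\end{lemma}
\begin{proof}
The measure $\nu(I)=\sum_{j,t}\Pr^{\bs\sigma}(t(x_j)\in I)$ on $\N$ has mass $K$.
Call an interval \emph{light} if its mass is at most $\delta$. We partition $\N$
greedily, starting at $a=0$. If $[a,\infty)$ is light, it is the last interval.
Otherwise take the least $b$ with $\nu([a,b])>\delta$, add $[a,b)$ if it is
non-empty, add $\{b\}$, and continue at $b+1$. This gives $m\leq m_0$ finite
intervals, each light or a singleton, followed by a light infinite one.

For one run, let $Y_i$ consist of the state just after the $i$-th interval and the
$g$-image of the labels in that interval. The \emph{summary} of the run is
$(Y_1,\dots,Y_m)$ together with the trace on the last interval. Let $\ell_i$ be
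the length of the $i$-th interval. By convexity, the law of $Y_i$ given
$Y_1,\dots,Y_{i-1}$ belongs to $D_{\ell_i}(s)$, where $s$ is the current state.

Choose $\ell_i'$ by Lemma~\ref{lem:short}, keeping $\ell'_i=1$ for singletons.
These lengths are the same for all runs. In its $i$-th segment, of length
$\ell'_i$, the scheduler $\sigma'_j$ realizes a law within $\eta$ of the above
conditional law. After $m$ segments it realizes the conditional law of the rest
of the path given $Y_1,\dots,Y_m$, which is a finite mixture of scheduler
measures. It acts arbitrarily after a sequence of $Y_i$ that is impossible under
$\sigma_j$. The joint laws of the $k$ summaries before and after this change
differ by at most $km\eta\leq\delta$ in total variation.

Let $\tilde F$ be $F$ with each time point replaced by the index of its interval.
A \emph{clash} occurs if two different runs have time points in a common
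interval that was light in the original partition. Both $\tilde F$ and the clash
event depend only on the summaries, and $F=\tilde F$ unless there is a clash. By
independence, a clash has probability at most
$\sum_{I\text{ light}}\nu(I)^2\leq K\delta$ under $\bs\sigma$, and hence at most
$(K+1)\delta$ under $\bs\sigma'$. So the expectations of $F$ differ by at most
$K\delta+\delta+(K+1)\delta$. Finally, $\mathit{Late}$ implies that some time
point lies in the new last interval, which has probability at most
$2\delta$.\qed
\end{proof}

\subsubsection{Step 3: Solve a recognizable query.}
Let $F_\Lambda$ be $F$ with each time point $t$ replaced by $\min(t,\Lambda)$,
and let
\[
 v=\sup\bigl\{\Ex^{\bs\sigma}[F_\Lambda]\ \big|\
 \Pr^{\bs\sigma}(\mathit{Late})\leq2\delta\bigr\}.
\]
Since $F=F_\Lambda$ outside $\mathit{Late}$, Lemma~\ref{lem:compress} shows that
$v$ is within $(2K+4)\delta$ of $\sup_{\bs\sigma}\Ex^{\bs\sigma}[F]$. Both
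$F_\Lambda$ and $\mathit{Late}$ depend on finitely many $\omega$-regular
single-run conditions. By Proposition~\ref{prop:dec} we can decide $v>c$ for
rational $c$, and so approximate $v$ by bisection. As $\delta$ was arbitrary, this
proves Theorem~\ref{th:approx}(a).

\section{Structure of Non-Recognizable Relations}\label{sec:patterns}

In the next two definitions, the words $u_j$ have a common positive length, and
so do the words $v_j$, respectively $v_j(b)$.

\begin{definition}[Race]
$L$ has a \emph{race} if there are a set $J\subseteq[k]$, a non-constant
$\{0,1\}$-valued function $\varphi$ on the non-empty subsets of $J$, u.p.\ words
$x_j$ for $j\notin J$, and finite words $u_j,v_j$ and u.p.\ words $z_j$ for
$j\in J$, such that the following holds. For all $\bs n\in\N^J$, putting
$x_j=u_jv_j^{n_j}z_j$ for $j\in J$ gives
\[
 \ind[(x_1,\dots,x_k)\in L]=\varphi\bigl(\{j\in J\mid n_j=\min\bs n\}\bigr).
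\]
\end{definition}

\begin{definition}[Agreement pattern]
$L$ has an \emph{agreement pattern} if there are distinct $i,i'\in[k]$ and words
$u_j,v_j(0),v_j(1)$ for $j\in[k]$ such that the following holds. For
$b_1,\dots,b_k\in\{0,1\}^\omega$, put $x_j=u_j\,v_j(b_j(0))\,v_j(b_j(1))\cdots$.
Then:
\begin{description}
\item[(A1)] if $b_1=\dots=b_k$, then $(x_1,\dots,x_k)\in L$;
\item[(A2)] if $(x_1,\dots,x_k)\in L$, then $b_i$ and $b_{i'}$ are eventually
equal.
\end{description}
\end{definition}

\begin{theorem}\label{th:patterns}
Let $L$ be $\omega$-regular and not recognizable. Then $L$ has a race, or $L$ or
its complement has an agreement pattern. If $L$ is weak, it has a race.
\end{theorem}

\subsection{Ladders and Arrays}

Let $X=X_1\times\dots\times X_k$ be a set of tuples of words. Two words of $X_j$
are \emph{interchangeable in $X$} if replacing one by the other, in coordinate
$j$ of a tuple from $X$, never changes membership in $L$. For
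$X=(\Sigma^\omega)^k$ we write $\sim_j$ for this $\omega$-regular equivalence.
We say that $L$ has \emph{finite index on $X$} if every coordinate has finitely
many classes.

A \emph{ladder} is a sequence of tuples $x^0,x^1,\dots$ with a coordinate $j$
such that, for all $n<m$, replacing $x^n_j$ by $x^m_j$ in $x^n$ changes
membership in $L$. Subsequences of ladders are ladders. The \emph{order type} of
$\bs n\in\N^k$ is the relation $\{(i,j)\mid n_i\leq n_j\}$.

\begin{lemma}\label{lem:ladder}
If $L$ has infinite index on $X$, then $X$ contains a ladder. If $L$ is not
recognizable, then there is a ladder of u.p.\ tuples.
\end{lemma}
\begin{proof}
Start with an infinite set of pairwise non-interchangeable words in some $X_j$.
Choose values for the other coordinates that split this set, by membership, into
two non-empty parts. Keep an infinite part, and form $x^0$ from these values and
a word of the other part. Repeating this on the part kept gives a ladder.

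Now suppose that $L$ has finite index on the u.p.\ tuples. Two u.p.\ words that
are interchangeable there are $\sim_j$-equivalent, because the set of contexts
separating them is $\omega$-regular and has no u.p.\ member. So the u.p.\ words
lie in finitely many $\sim_j$-classes, and these classes are $\omega$-regular.
The complement of their union has no u.p.\ member and is therefore empty. As $L$
is a union of products of classes, it is recognizable.\qed
\end{proof}

\begin{lemma}\label{lem:array}
For every infinite sequence of u.p.\ tuples there are $p_o,e_o\in H$, indexed by
the order types $o$, with $e_oe_o=e_o$ and $p_oe_o=p_o$, such that the following
holds. For each $N\geq k$ some subsequence $x^1,\dots,x^N$ can be written as
$x^n_j=u^n_j(v^n_j)^\omega$, with all $u^n_j$ of one positive length and all
$v^n_j$ of one positive length, so that
\[
 h(u_1^{n_1},\dots,u_k^{n_k})=p_o,\qquad h(v_1^{n_1},\dots,v_k^{n_k})=e_o
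\]
whenever $\bs n\in[N]^k$ has order type $o$.
\end{lemma}
Here the superscripts $n$ are indices. We call such a family an \emph{array} of
size $N$.
\begin{proof}
Write a long initial part of the sequence with a common prefix length and a
common period length. Choose $r\geq1$ such that all $r$-th powers in $H$ are
idempotent. Replace each period by its $r$-th power, and append the new period to
the prefix. The two equations now hold for the images of every index tuple.

Colour each set $\{m_1<\dots<m_k\}$ of indices by the function sending
$\pi\colon[k]\to[k]$ to the two images for the index tuple
$(m_{\pi(1)},\dots,m_{\pi(k)})$. The finite Ramsey theorem gives a homogeneous
set of size $N+k$. Its first $N$ elements form an array, since any at most $k$ of
them are the smallest elements of a $k$-subset of the homogeneous set. There are
finitely many families $(p_o,e_o)_o$, so one of them occurs for arbitrarily
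large $N$, and hence for all $N$.\qed
\end{proof}

\subsection{Finding a Race}

The \emph{tail class} of a tuple is the set of tuples eventually equal to it. It
is a product set.

\begin{lemma}\label{lem:race}
If $L$ has infinite index on some tail class, then $L$ has a race.
\end{lemma}
\begin{proof}
Take a ladder $(x^n)$ in the tail class of $\beta$. By compactness we may assume
that it converges to a tuple $\alpha$. Passing to a subsequence, we find
$0<\gamma_0<\gamma_1<\cdots$ such that $x^n$ agrees with $\alpha$ before position
$\gamma_n$, and with $\beta$ from position $\gamma_{n+1}$ on.

For $n<m$ and $d\in\{\mathsf a,\mathsf x,\mathsf b\}^k$, let $W_{n,m}(d)$ be the
tuple whose $j$-th coordinate is the restriction to $[\gamma_n,\gamma_m)$ of
$\alpha_j$, $x_j^n$ or $\beta_j$, according to $d_j$. By Ramsey's theorem we may
pass to a subsequence on which $h(W_{n,m}(d))=\bar h(d)$ is independent of $n$
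and $m$. If $d$ contains no $\mathsf x$, then
$W_{0,2}(d)=W_{0,1}(d)W_{1,2}(d)$, so $\bar h(d)$ is idempotent.

Let $u_j$ be the prefix of $\alpha_j$ of length $\gamma_0$. Let $a_j,y_j,b_j$ be
the restrictions of $\alpha_j,x^0_j,\beta_j$ to $[\gamma_0,\gamma_1)$. Define
\[
 F(\bs n)=\ind\bigl[(u_j\,(a_j)^{n_j}\,y_j\,(b_j)^\omega)_{j\in[k]}\in L\bigr].
\]
Block by block, this tuple has the same images as
$(x_1^{n_1},\dots,x_k^{n_k})$. By the ladder property, $F$ is non-constant on
tuples of odd numbers. For such tuples, each block containing some $y_j$ is
preceded by a non-empty run of blocks containing none. Each such run repeats one
idempotent $\bar h(d)$ and can be collapsed to it. Hence, on odd tuples, $F$
depends only on the order type.

Call $J\subseteq[k]$ \emph{undecided} if one can fix odd values outside $J$ so
that $F$ is non-constant as the coordinates in $J$ range over larger odd values.
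The set $[k]$ is undecided. Take a minimal undecided $J$, fix such values, and let
$m$ be an odd number above them. Then $F$ is non-constant on
$\{m,m+2,\dots\}^J$. Consider a tuple in this set, and let $W\subseteq J$ be its
set of minimal coordinates. Since $J\setminus W$ is not undecided, the value of
$F$ does not depend on the other coordinates, as long as they stay larger. By
order invariance, the value is a function $\varphi(W)$. The words $u_j(a_j)^m$,
$a_ja_j$ and $y_j(b_j)^\omega$, for $j\in J$, thus form a race.\qed
\end{proof}

\subsection{Finding an Agreement Pattern}

We use two facts about finite semigroups~\cite{PP}. Any two idempotents of the
minimal ideal have the form $ab$ and $ba$. In a finite monoid, a product is a
unit if and only if all its factors are units.

\begin{lemma}\label{lem:agree}
Suppose that $L$ is not recognizable but has finite index on every tail class.
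Then $L$ or its complement has an agreement pattern, and $L$ is not weak.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:array} to a ladder of u.p.\ tuples. By the ladder property,
$\acc(p_oe_o^\omega)$ is not the same for all $o$.

\smallskip\noindent\emph{Claim 1. For $r,r'\in H^1$ and $f\in H$, neither
$\acc(rp_or'f^\omega)$ nor $\acc(re_or'f^\omega)$ depends on $o$.}

Fix words $R,R',V$ over $\Sigma^k$ with images $r,r',f$, using the empty word for
the adjoined identity. The words $RWR'V^\omega$, for arbitrary finite $W$, lie in
at most $|V|$ tail classes. Let $C$ bound the number of classes in each
coordinate on each of these. Take an array of size $N>kC^k$, and let $W$ range
over the tuples $(u_1^{n_1},\dots,u_k^{n_k})$. The resulting words lie in one
tail class, and their $j$-th coordinate depends only on $n_j$. By the pigeonhole
principle, there are $k$ indices that give interchangeable words in every
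coordinate. The tuples $\bs n$ over these indices all give the same membership,
and they realize every order type. This proves the claim for $p_o$. The proof for
$e_o$ is the same, with $v$ in place of $u$.

\smallskip
Let $U$ be the semigroup generated by the $e_o$. For $f\in U$, Claim~1 gives
\[
 \acc(p_oe_{o_1}\cdots e_{o_n}f^\omega)=\acc(p_oe_o\cdots e_of^\omega)
 =\acc(p_of^\omega),
\]
and this value is independent of $o$. Call it $\chi(f)$. Since
$(ab)^\omega=a(ba)^\omega$, we have $\chi(ab)=\chi(ba)$ for $a,b\in U$. So $\chi$
is constant on the idempotents of the minimal ideal $I$ of $U$. After
complementing $L$ if necessary, assume that it is $0$ there. Some $e_o$ has
$\chi(e_o)=1$. Among all idempotents $e\in U$ with $\chi(e)=1$, choose one for
which the monoid $eUe$ is smallest. Note that $e\notin I$.

\smallskip\noindent\emph{Claim 2. For $g_0,g_1,\ldots\in eUe$, we have
$\acc(p_og_0g_1\cdots)=1$ if and only if all but finitely many $g_n$ are units of
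$eUe$.}

Group the $g_n$ as $tfff\cdots$ with $f\in eUe$ idempotent, so that the value is
$\chi(f)$. If almost all $g_n$ are units, then $f$ is a unit and hence equals
$e$. Otherwise $f\neq e$. Then $fUf\subseteq eUe$, and $e\notin fUf$ because
$fe=f\neq e$. Minimality gives $\chi(f)=0$, which proves the claim.

\smallskip
Fix an array of size $3k$. A matrix $W$ with $k$ rows and entries in $[3k]$
stands for the tuple of words obtained by replacing each entry $n$ in row $j$ by
$v_j^n$. Its image $h(W)$ is the product of the $e_o$ over the order types of its
columns. Call $W$ \emph{harmless} if $e\,h(W)\,e$ is a unit of $eUe$.

Fix a matrix $E$ with image $e$. Take a matrix $Z$ with image in $I$, with
entries in $\{k+1,\dots,2k\}$, and with length a multiple of that of $E$. It is
not harmless, since otherwise $e\in I$. However, each row of $Z$ is the
corresponding row of a harmless matrix: there is room to fill in the other rows
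so that the column types repeat those of $E$. Consequently the harmless matrices
of this length are not closed under mixing rows, since otherwise we could
assemble $Z$ row by row.

So there are harmless $W^0,W^1$ and a vector $d\in\{0,1\}^k$ such that the
matrix $W^d$, whose row $j$ comes from $W^{d_j}$, is not harmless. Choose such a
pair for which the set $J$ of rows where they differ is smallest. Then
$|J|\geq2$, and $W^d$ depends only on $d|_J$.

\smallskip\noindent\emph{Claim 3. Both $W^d$ and $W^{1-d}$ are harmless if and
only if $d$ is constant on $J$.}

One direction is clear. Suppose that both are harmless, and that
$J_b=\{j\in J\mid d_j=b\}$ is non-empty for $b=0,1$. Let $d'\in\{0,1\}^J$ be
arbitrary. The matrix that follows $d'$ on $J_1$ and $0$ on $J_0$ is a mixture of
$W^0$ and $W^d$. The matrix that follows $d'$ on $J_1$ and $1$ on $J_0$ is a
mixture of $W^{1-d}$ and $W^1$. Each of these pairs differs only on $J_1$, so
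both mixtures are harmless by minimality. The two mixtures differ only on $J_0$,
and $W^{d'}$ is a mixture of them. Hence every $W^{d'}$ is harmless, a
contradiction. This proves the claim.

\smallskip
Let $u_j=u^1_j$, and for a bit $b$ let $v_j(b)$ be the word given by row $j$ of
the concatenation $E\,W^b\,E\,E\,W^{1-b}\,E$. If the runs use the bit vector $d$
in one block, that block has image $(e\,h(W^d)\,e)(e\,h(W^{1-d})\,e)$. By
Claims~2 and~3, the tuple built from $b_1,\dots,b_k$ is in $L$ if and only if
the sequences $b_j$ with $j\in J$ are eventually equal. This is an agreement
pattern, for any distinct $i,i'\in J$.

Finally, the map from bit sequences to tuples is continuous, and both the
preimage of $L$ and its complement are dense. A Boolean combination of closed
sets has nowhere dense boundary, so $L$ is not weak.\qed
\end{proof}

Lemmas~\ref{lem:race} and~\ref{lem:agree} together prove
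Theorem~\ref{th:patterns}.

\section{Undecidability of Non-Recognizable Relations}\label{sec:hard}

In each reduction, every run has its own component of the MDP. A component emits
a fixed finite word along a chain of states, and a fixed u.p.\ word along a
lasso.

\subsection{Races}

We start from discounted rewards on probabilistic automata. Undecidability of
such problems goes back to~\cite{MHC}. We need both comparison operators, and a
discount factor that is chosen after the alphabet, so we include a proof. For a
PA over $B$, a reward $R\colon Q\times B\to\Q$, a discount $\mu\in(0,1)$ and a
word $w=b_0b_1\cdots$, let
\[
 f(w)=\sum\nolimits_{n\geq0}\mu^n\,\Ex[R(q_n,b_n)],
\]
where $q_n$ is the state after reading $n$ letters.

\begin{lemma}\label{lem:series}
From a deterministic Turing machine one can compute an alphabet $B$ with the
following property. Given a rational $\mu\in(0,1)$ and $\kappa\in\{1,-1\}$, one
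can compute a PA over $B$ and a reward such that:
\begin{itemize}
\item for $\kappa=1$, some $w$ has $f(w)>1$ if and only if the machine halts;
\item for $\kappa=-1$, some $w$ has $f(w)\geq1$ if and only if it does not halt.
\end{itemize}
\end{lemma}
\begin{proof}
Write configurations as non-empty words over $\Gamma$. A deterministic finite
transducer with final output computes a total function
$\tau\colon\Gamma^*\to\Gamma^*$ that maps the empty word to the initial
configuration, a non-halting configuration to its successor, and a halting
configuration to itself. Let $\langle u\rangle$ be the integer that $u$ denotes
in base $|\Gamma|+1$ with digits $1,\dots,|\Gamma|$. This coding is injective.

Let $B=\Gamma\cup\{\#\}$ and write $w=u_0\#u_1\#\cdots$, where the last block is
infinite if $w$ has finitely many $\#$. Let $n_i$ be the position of the $\#$
after $u_i$, and $n_{-1}=-1$. The \emph{expected} blocks are the empty word
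$\hat u_0$ and $\hat u_{i+1}=\tau(u_i)$. For a parameter $\rho$, define
\[
 r_{n_i}=1-2\bigl(\langle u_i\rangle-\langle\hat u_i\rangle\bigr)^2
 -\rho^{|\hat u_{i+1}|+1}
 +\tfrac\kappa4\,\ind[u_i\text{ contains the halting state}],
\]
and $r_n=0$ at all other positions. We call the last summand the \emph{bonus}.
The power of $\rho$ is a deposit for the next block. After discounting, the
summand $1$ repays it exactly if that block ends on time.

\emph{Realizing the rewards.} A finite control can maintain four registers:
$\langle\hat u_i\rangle$, the code of the part of $u_i$ read so far, the code of
the output so far, and $\rho^\ell-1$, where $\ell$ is the length of that output.
All start at $0$. Each letter updates them by an affine map, and $r_n$ is a
polynomial of degree at most two in them. The coefficients depend on the control
state and the letter, and are polynomials in $\rho$.

Let the row vector $y_n$ have one block of coordinates per control state. The
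block of the current state lists the monomials of degree at most two in the
registers, and the other blocks are zero. Then $y_0$ is a unit vector,
$y_{n+1}=y_nA_{b_n}$ and $r_n=y_nz_{b_n}$, for matrices $A_b$ and vectors $z_b$
with entries polynomial in $\rho$. Compute an integer $C\geq2$ that bounds the
absolute row sums of all $A_b$ for all $\rho\in[0,1]$, and set $\rho=\mu/C$.

The PA has a sink with reward $0$, and states $(a,\epsilon)$, where $a$ is a
coordinate and $\epsilon=\pm1$. On $b$ it moves from $(a,\epsilon)$ to
$(a',\epsilon\cdot\mathrm{sgn}\,A_b(a,a'))$ with probability $|A_b(a,a')|/C$, and
otherwise to the sink. It starts at the non-zero coordinate of $y_0$, with sign
$+1$. Put $R((a,\epsilon),b)=\epsilon z_b(a)$. Then
$\Ex[R(q_n,b_n)]=C^{-n}r_n$, so $f(w)=\sum_n\rho^nr_n$, and the series converges
absolutely.

\emph{Evaluating the series.} Charge each deposit to the block it is paid for.
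Then $f(w)$ equals $1+\sum_iN_i$ plus the discounted bonuses, where
\[
 N_i=\rho^{n_i}\Bigl(1-2\bigl(\langle u_i\rangle-\langle\hat u_i\rangle\bigr)^2\Bigr)
 -\rho^{n_{i-1}+|\hat u_i|+1},
\]
and the first term is omitted for an infinite block. If $u_i=\hat u_i$, then
$N_i=0$. If $u_i$ is finite and differs from $\hat u_i$, then
$N_i<-\rho^{n_i}$. If $u_i$ is infinite, then $N_i<0$.

Exactly one word has all its blocks as expected. Its value is $1$ if the machine
does not halt, and $1$ plus a positive multiple of $\kappa$ if it halts. Consider
any other word, with first unexpected block $u_i$. If $\kappa=-1$, then $f(w)<1$.
Suppose that $\kappa=1$ and the machine does not halt. No bonus is earned before
block $i$. If that block is infinite, none is earned at all. If it is finite, the
bonuses sum to at most $\rho^{n_i}/(4(1-\rho))\leq\rho^{n_i}/2$. In both cases
$f(w)<1$. The two equivalences follow.\qed
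\end{proof}

\begin{proposition}\label{prop:race}
If $L$ has a race, then the conclusion of Theorem~\ref{th:single} holds for $L$.
\end{proposition}

We give the reduction in four steps. Runs outside $J$ emit their fixed words. A
run $j\in J$ emits $u_j$ and then proceeds in \emph{slots}. In each slot it either
emits $v_j$ and continues, or \emph{stops} and emits $z_j$. All these runs will
stop almost surely. The outcome is then $\varphi(W)$, where $W$ is the set of runs
that stop first.

\subsubsection{Step 1: Fix all runs but two.}
As $\varphi$ is not constant, its value changes when some element is added to
some non-empty set. Rename the runs so that $1\in W_0$, $2\notin W_0$ and
$\varphi(W_0)\neq\varphi(W_0\cup\{2\})$. Each $j\in J\setminus\{1,2\}$ stops in
every slot with a fixed probability $p_j$. Let $V$ be the random set of these
runs that stop in a slot which all of them have reached, and put
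\[
 \Delta=\Ex\bigl[\varphi(V\cup\{1,2\})-\varphi(V\cup\{1\})\bigr].
\]
This is a polynomial in the $p_j$. It is non-zero at the indicator vector of
$W_0\setminus\{1\}$, so we can choose rational $p_j\in(0,1)$ with $\Delta\neq0$.
Let $\theta=\prod_j(1-p_j)$, which is $1$ if $|J|=2$.

Take $B$ from Lemma~\ref{lem:series} and let $D=|B|+2$. Group the slots into
\emph{rounds} of $3D$ slots. Each of the runs $1$ and $2$ survives a round with
probability exactly $\frac12$, whatever its scheduler does. Otherwise it stops in
a slot drawn from a distribution $\xi_1$, respectively $\xi_2$, on $[3D]$. So all
runs in $J$ survive a round with probability $\mu=\theta^{3D}/4$. Take the PA and
the reward $R$ of Lemma~\ref{lem:series} for this $\mu$ and for $\kappa=\pm1$.

\subsubsection{Step 2: Encode a payoff in the slot distributions.}
Suppose that all runs in $J$ have reached a round. Let $\Phi(\xi_1,\xi_2)$ be the
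probability that the race ends in this round with outcome $1$. Let $M(i,i')$ be
the same probability, given that runs $1$ and $2$ stop in slots $i$ and $i'$ of
this round. The function $\Phi$ is affine in each argument. With $\xi$ uniform on
$[3D]$, and for vectors $\alpha,\beta$ whose entries sum to zero, we have
\[
 \Phi(\xi+\alpha,\xi+\beta)=\Phi_0+\Phi_1(\alpha)+\Phi_2(\beta)
 +\tfrac14\alpha^\top M\beta
\]
with a constant $\Phi_0$ and linear forms $\Phi_1,\Phi_2$, all rational.

For $i<i'$ the entry $M(i,i')$ depends only on $i$, and for $i'<i$ it depends only
on $i'$. Moreover, $M(i,i)-M(i,i+1)=\theta^{i-1}\Delta$. With unit vectors
$\mathbf e_i$, put $\alpha_d=\mathbf e_{3d-1}-\mathbf e_{3d-2}$ and
$\beta_d=\mathbf e_{3d-1}-\mathbf e_{3d}$ for $d\in[D]$. It follows that
\[
 \alpha_d^\top M\beta_{d'}=\ind[d=d']\cdot\theta^{3d-2}\Delta .
\]
So $M$ pairs the spans of the $\alpha_d$ and of the $\beta_d$ with rank $D$.
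After intersecting these spans with the kernels of $\Phi_1$ and $\Phi_2$, the
rank is still at least $D-2=|B|$. We can therefore compute rational zero-sum
vectors $\alpha'_b\in\ker\Phi_1$ and $\beta'_b\in\ker\Phi_2$, for $b\in B$, with
$\frac14{\alpha'_b}^\top M\beta'_{b'}=\ind[b=b']$.

Let $C'=2\max|R|/(1-\mu)$ and $g(q,a,b)=R(q,b)-C'\cdot\ind[a\neq b]$. For a
small enough rational $\delta>0$, all the vectors
\[
 \xi_1(q,a)=\xi+\delta\sum\nolimits_{b\in B}g(q,a,b)\,\alpha'_b,\qquad
 \xi_2(b)=\xi+\delta\beta'_b
\]
are probability distributions, and
\begin{equation}\label{eq:payoff}
 \Phi\bigl(\xi_1(q,a),\xi_2(b)\bigr)=\Phi_0+\delta^2g(q,a,b).
\end{equation}

\subsubsection{Step 3: Simulate the automaton.}
Run~$1$ stores a PA state $q$, starting with the initial one. Before each round
it chooses a letter $a\in B$ and uses $\xi_1(q,a)$. If it survives, it updates
$q$ according to $P_a$. Run~$2$ chooses a letter $b\in B$ before each round and
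uses $\xi_2(b)$. This defines a finite MDP.

Fix schedulers, and let $(q_n,a_n)_n$ and $w=(b_n)_n$ be the processes they
generate when every survival coin is set to ``survive''. The two processes are
independent. Since the survival probabilities do not depend on the history,
\eqref{eq:payoff} gives
\begin{equation}\label{eq:sum}
 \Pr(L)=\frac{\Phi_0}{1-\mu}
 +\delta^2\sum\nolimits_{n\geq0}\mu^n\,\Ex[g(q_n,a_n,b_n)].
\end{equation}
Condition on $w$. Let $f_n(q)$ be the discounted reward of $b_nb_{n+1}\cdots$ from
the PA state $q$, so that $|f_n|\leq C'/2$. For every letter $a$,
\[
 g(q,a,b_n)+\mu\sum\nolimits_{q'}P_a(q,q')f_{n+1}(q')\ \leq\ f_n(q).
\]
Indeed, equality holds for $a=b_n$, and any other letter costs $C'$ and gains at
most $\mu C'$. Telescoping shows that the sum in \eqref{eq:sum} is at most
$\Ex[f(w)]$. Conversely, if both runs play a fixed word $w$, the sum equals
$f(w)$.

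Put $c^*=\Phi_0/(1-\mu)+\delta^2$. For $\kappa=1$, some schedulers achieve
$\Pr(L)>c^*$ if and only if the machine halts. For $\kappa=-1$, some schedulers
achieve $\Pr(L)\geq c^*$ if and only if it does not halt. The latter uses that
$f<1$ everywhere implies $\Ex[f(w)]<1$.

\subsubsection{Step 4: Move the threshold to $c$.}
Insert one slot before the first round, in which each $j\in J$ stops with
probability $y_j\in[0,1)$. Let $\pi_y(W)$ be the probability that exactly the runs
in $W$ stop there. An old probability $x$ of $L$ becomes
\[
 \Psi_y(x)=\sum\nolimits_{W\neq\emptyset}\pi_y(W)\varphi(W)+\pi_y(\emptyset)\,x,
\]
which is strictly increasing in $x$. The map $y\mapsto\Psi_y(c^*)$ is affine in
each coordinate and has rational coefficients. It takes the values $0$ and $1$ at
vertices of $[0,1]^J$. So it is below $c$ at one rational point of $[0,1)^J$ and
above $c$ at another. Moving between these points one coordinate at a time, we
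find a rational $y$ with $\Psi_y(c^*)=c$. This proves
Proposition~\ref{prop:race}.

\subsection{Agreement Patterns}

\begin{proposition}\label{prop:agree}
Suppose that $L$ has an agreement pattern with coordinates $i,i'$. From a PA over
$\{0,1\}$ one can compute an instance in which
$\sup_{\bs\sigma}\bigl(\Pr^{\bs\sigma}_{\bs s}(L)+\Pr^{\sigma_i}_{s_i}(\GF T)\bigr)$
equals $2$ if the answer to \textup{(PA1)} is yes, and is at most $1$ otherwise.
\end{proposition}
\begin{proof}
Delete the unreachable states of the PA. Each run $j$ emits $u_j$, and then
repeatedly chooses a bit $b$ and emits $v_j(b)$. Run~$i$ also chooses an arbitrary
PA state at the start, and updates it by $P_b$ for each of its bits. Let $T$
consist of the MDP states that store an accepting PA state.

Suppose that some word is accepted with positive probability. By L\'evy's
zero-one law, for each $\varepsilon>0$ some suffix $w$ of it is accepted from some
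state $q$ with probability above $1-\varepsilon$. Let run~$i$ choose $q$, and let
all runs play $w$. By (A1), the objective exceeds $2-\varepsilon$.

Conversely, suppose that the objective exceeds $1$. Then $L$ and $\GF T$ hold
together with positive probability. By (A2), independence and Fubini's theorem,
there is a fixed word $w$ such that, with positive probability, run~$i$ satisfies
$\GF T$ and its bits are eventually equal to $w$. By countable additivity, there
is a finite history of run~$i$ after which, with positive probability, it plays
exactly the remaining suffix $w'$ of $w$ and satisfies $\GF T$. Let $q$ be the PA
state at that point. The probability of playing $w'$ while following a given
finite sequence of PA states is at most the probability of that sequence in the
PA on $w'$. This domination extends to all measurable sets of state sequences.
So $w'$ is accepted from $q$ with positive probability. As $q$ is reachable, the
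answer to (PA1) is yes.\qed
\end{proof}

\begin{proof}[of Theorems~\ref{th:exact} and~\ref{th:single}]
Recognizable relations are covered by Proposition~\ref{prop:dec}. For any other
$L$, apply Theorem~\ref{th:patterns}. If $L$ has a race, which is always the case
for weak $L$, use Proposition~\ref{prop:race}. Otherwise use
Proposition~\ref{prop:agree} with threshold $\frac32$. If the agreement pattern
belongs to the complement, write its probability as
$1-\Pr^{\bs\sigma}_{\bs s}(L)$.\qed
\end{proof}

\section{Limits of Approximation}\label{sec:limits}

An observer of traces is described by an equivalence relation. The next lemma
refines the analysis of such relations by Kaiser, Rubin and
B\'ar\'any~\cite{KRB}. The case distinction by eventual equality and the use of
transitivity are their ideas.

\begin{lemma}\label{lem:equiv}
Every $\omega$-regular equivalence relation $\equiv$ on $\Sigma^\omega$ satisfies
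at least one of the following.
\begin{enumerate}
\item[(i)] It has an agreement pattern.
\item[(ii)] There are non-empty words $u,v(0),v(1)$ and a u.p.\ word $z$ such that
the words $u\,v(b_1)\cdots v(b_n)\,z$, for distinct finite bit strings
$b_1\cdots b_n$, are inequivalent.
\item[(iii)] There are time points $t_1,\dots,t_r$ such that $x\equiv y$ if and
only if $t_a(x)=t_a(y)$ for all $a\in[r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a word $x$ \emph{covers} $y$ if $y$ is equivalent to a word that is
eventually equal to $x$. Choose u.p.\ words one after another, each not covered by
an earlier one. The set covered by finitely many u.p.\ words is $\omega$-regular.
So the process stops only when all words are covered.

\emph{Case 1: the process does not stop.} Apply Lemma~\ref{lem:array} to the pairs
$(x,x)$ of chosen words, with $N=3$. We obtain $x^n=u^n(v^n)^\omega$ for
$n\in[3]$, where $x^1$ does not cover $x^2$. For $a\in[3]^\omega$ write
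$\langle a\rangle=u^2v^{a_0}v^{a_1}\cdots$. Whether
$\langle a\rangle\equiv\langle a'\rangle$ depends only on the sequence in
$\{<,=,>\}^\omega$ that compares $a$ with $a'$. Call this sequence \emph{good} if
the words are equivalent.

Suppose that a good sequence $\vartheta$ has infinitely many strict entries. Let
$\vartheta'$ be any sequence that has $=$ wherever $\vartheta$ does. Position by
position, we can choose $a,a',a''\in[3]^\omega$ such that $\vartheta$ compares $a$
with both $a'$ and $a''$, while $\vartheta'$ compares $a'$ with $a''$. By symmetry
and transitivity, $\vartheta'$ is good. In particular, some sequence in
$({=}^+{>})^\omega$ is good. Since $e_=$ is idempotent, all of them are. Therefore
\[
 x^2=\langle222\cdots\rangle\equiv\langle2121\cdots\rangle
 \equiv\langle2111\cdots\rangle .
\]
The last word is eventually equal to $x^1$, a contradiction. So good sequences
have finitely many strict entries. The prefix $u^2$ and the blocks $v^1,v^2$ thus
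satisfy (A2), and (A1) holds by reflexivity.

\emph{Case 2: finitely many u.p.\ words cover all words.} We may replace them by
periodic words $\beta_1,\dots,\beta_m$ with a common period $p$. A \emph{name} of
a class is a pair $(i,w)$ such that the class contains the word obtained from
$\beta_i$ by overwriting its first $|w|$ letters with $w$. Every class has a least
name, where names are ordered first by $i$ and then length-lexicographically. The
least name of the class of $x$ is MSO-definable from $x$. Hence the set $U_i$ of
words $w$ for which $(i,w)$ is a least name is regular. Take a deterministic
automaton for each $U_i$ in which all states are reachable and can reach
acceptance.

Suppose that some state has two outgoing transitions within its strongly
connected component. Then it has two loops with different first letters. Taking
powers, we get loops $v(0),v(1)$ of equal length divisible by $p$. Let a non-empty
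word $u$ lead to this state, and let $z_0$ lead from it to acceptance. Let $z$ be
$z_0$ followed by the suffix of $\beta_i$ from position $|uz_0|$. Distinct bit
strings give distinct least names, so (ii) holds.

Otherwise, a word in $U_i$ is determined by its length and by the position at
which its run takes each transition between different components. Each such
transition is taken at most once. Record its position plus one, or $0$ if it is
not taken. Applied to the least name $(i,w)$ of the class of $x$, these numbers,
together with $i$ and $|w|$, are time points of $x$ that satisfy (iii).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:approx}(b)]
Case (iii) of Lemma~\ref{lem:equiv} gives a timing relation, and case (i) is
covered by Proposition~\ref{prop:agree}. In case (ii) we reduce from (PA2). Both
runs emit $u$. Then they repeatedly either choose a bit $b$ and emit $v(b)$, or
stop and emit $z$. Run~$1$ also simulates the PA on its bits, and stays in $T$
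forever if it stops in an accepting state. It visits $T$ in no other case.

If some word is accepted with probability at least $1-\varepsilon$, then playing
it in both runs yields at least $2-\varepsilon$. Suppose that all words are
accepted with probability at most $\varepsilon$. Each trace of run~$2$ is
equivalent to the word of at most one finite bit string. So $L$ and $\GF T$ hold
together with probability at most $\varepsilon$, and the value is at most
$1+\varepsilon$. As $\varepsilon$ can be arbitrarily small, no fixed error below
$\frac12$ can be achieved.\qed
\end{proof}

This also settles approximation in every arity, for formalisms that can quantify
over traces under the probability operator.

\begin{corollary}\label{cor:closed}
Let $\mathcal C$ be a class of $\omega$-regular relations that contains every
relation on $\Sigma^\omega$ which is first-order definable, without equality, from
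its members. The value of $\Rel(L)$ is computable for all $L\in\mathcal C$ if and
only if $\mathcal C$ consists of timing relations.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{th:approx}(a). For the other, let $L\in\mathcal C$.
Its equivalences $\sim_j$ belong to $\mathcal C$. By the preceding proof, they all
satisfy (iii). So membership in $L$ depends only on finitely many time points of
the runs. The set of tuples of their values that arise from members of $L$ is
MSO-definable in $(\N,<)$. Such a set is a Boolean combination of conditions
$n+c<n'$, $n=c$ and $n\equiv c\pmod p$ with constants $c,p\in\N$, because an
automaton is ultimately periodic on the gaps between marked positions. If $t$ is
a time point, then so is $t+c$. Hence $L$ is a timing relation.\qed
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Relational properties and probabilistic hyperlogics.}
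Gerlach et al.\ introduced relational reachability~\cite{G25}, and later added
B\"uchi objectives and conjunctions~\cite{G26}. Proposition~\ref{prop:dec} is a
direct consequence of their treatment of initial states and of the
multi-objective results of Etessami et al.~\cite{EKVY}. Undecidability was known
for HyperPCTL~\cite{ABBD}, for PHL~\cite{DFT}, and for PHyperLTL and locally fully
observable decentralized MDPs~\cite{PMACC}. Those results concern a whole logic or
class of objectives, whereas Theorems~\ref{th:exact} and~\ref{th:single} classify
each fixed relation. Dimitrova, Finkbeiner and Torfah~\cite{DFT} force one run to
copy the letters of another and reduce from (PA1). Proposition~\ref{prop:agree}
adapts their idea to eventual agreement. We do not consider nested probability
operators, which already make scheduler synthesis undecidable for a single
run~\cite{BBFK}.

\paragraph{Automatic relations.}
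L\"oding and Spinrath~\cite{LS} characterize recognizability of $\omega$-regular
relations by finite index, as used in Lemma~\ref{lem:ladder}, and show that it is
decidable. Bergstr\"a{\ss}er and Ganardi~\cite{BG} determine its complexity by
searching for infinite cliques. The convergent ladder in Lemma~\ref{lem:race} is a
form of the combs used by Kuske and Lohrey~\cite{KL}.
Theorem~\ref{th:patterns} differs in producing patterns that $k$ runs can play
independently. Besides~\cite{KRB}, Lemma~\ref{lem:equiv} uses the classical split
of regular languages into polynomial and exponential growth~\cite{SYZS}.

\paragraph{Probabilistic automata.}
Lemma~\ref{lem:series} builds on two standard devices: testing equality of words
through squared differences of their codes~\cite{Paz}, and embedding signed
matrices in stochastic ones~\cite{Tur}. It is a variant of the undecidability of
discounted planning without observations~\cite{MHC}. A related
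$\Pi^0_1$-completeness result for discounted robust MDPs appears in~\cite{RMDP}.

\section{Conclusion}

An $\omega$-regular relation between runs can be added to relational properties,
while keeping decidability over general schedulers, exactly if it is
recognizable. In this sense the single-run events of Gerlach et al., closed under
Boolean operations, form the largest decidable class. If approximate answers
suffice, comparisons of time points can be added as well, and for observational
equivalences nothing more can.

Three questions remain. We have not classified the problem with a single
probability operator for relations that are not weak. We have not classified
approximability for individual relations that are neither timing relations nor
equivalences. Finally, Lemma~\ref{lem:short} finds its horizon by search, so the
complexity of approximating timing properties is open.

\end{document}
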